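\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\title{Interacting quantum fields with ghosts on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ghost is a field with negative kinetic energy. If it is quantized with positive probabilities and coupled to ordinary matter in a local and Lorentz invariant way, the vacuum decays at an infinite rate, and it has been an open question whether such a theory can exist in four dimensions. We show that it can. For $N\ge d$ and every bounded potential $V$ with bounded continuous derivative, we quantize the equation $(\Box+m_1^2)\cdots(\Box+m_N^2)\Phi+V'(\Phi)=0$ nonperturbatively and without cutoffs on all globally hyperbolic spacetimes of dimension $d$. The theory is locally covariant and satisfies the time slice axiom, and its field is a selfadjoint Hilbert space operator at every point. The simplest four-dimensional example consists of two ordinary scalar fields and two ghosts. The vacuum is replaced by states in which the fluctuations of $\Phi$ are finite at all times.
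\end{abstract}

\section{Introduction}
Fields with negative kinetic energy appear in Lagrangians with higher derivatives, in renormalizable theories of gravity and in models of dark energy. They can be quantized with positive energy and an indefinite scalar product \cite{LW}, or on a Hilbert space with an energy which is unbounded from below \cite{PU}. The second choice leaves the rules of quantum mechanics intact, and for free fields it causes no difficulty \cite{GPS}. An interaction, however, can create ghosts and ordinary particles from the vacuum. The rate of this process contains an integral over the Lorentz group and is infinite \cite{CHT,CJM}.

Garriga and Vilenkin \cite{GV} found that a finite duration of the interaction removes this divergence in two dimensions only, and that in four dimensions nonlocal vertices are needed in addition. Whether a nonperturbative treatment changes the conclusion was left open in \cite{GSTZ}. Strumia \cite{Strumia} has recently argued that quantization with negative energy is not viable in local relativistic field theory. Golovnev \cite{Golovnev}, on the other hand, points out that the classical equations are globally well posed when the forces are bounded, and asks for a quantization which shares this property. The known positive results concern mechanical systems \cite{RS,Pavsic,DJHMV,EP}, classical fields \cite{DHMV,Held} and special two-dimensional models (see \cite{Smilga} for a review). In particular, the use of bounded potentials for mechanical systems with ghosts goes back at least to \cite{Pavsic}.

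We answer the existence question in the affirmative. We consider the equation
\begin{equation}\label{eq:model}
P\Phi+V'(\Phi)=0\ ,\qquad P=Q_1\cdots Q_N\ ,\qquad Q_i=\Box+\xi R+m_i^2\ ,
\end{equation}
in $d$ spacetime dimensions, where $R$ is the scalar curvature and $\xi$ and $m_i^2$ are real constants. For $m_1^2<\dots<m_N^2$ put $c_i=\prod_{j\ne i}(m_j^2-m_i^2)^{-1}$ and $\Phi_i=c_i\prod_{j\neq i}Q_j\Phi$. Then $\Phi=\sum_i\Phi_i$, and \eqref{eq:model} is equivalent to the field equations of
\begin{equation}\label{eq:lagr}
\mathcal L=\sum_{i=1}^N\frac1{2c_i}\big(\nabla_\mu\Phi_i\nabla^\mu\Phi_i-(m_i^2+\xi R)\Phi_i^2\big)-V(\Phi_1+\dots+\Phi_N)\ .
\end{equation}
The signs of the $c_i$ alternate, so every second field is a ghost.

For $N\ge d$ and bounded $V$, for instance $d=N=4$ and $V(s)=\lambda\cos\beta s$ with arbitrary $\lambda$ and $\beta$, we construct a theory which satisfies the axioms of Brunetti, Fredenhagen and Verch \cite{BFV}, including causality and the time slice axiom (Theorem~\ref{thm:functor}). It has faithful representations on separable Hilbert spaces in which the operators $\Phi(x)$ are selfadjoint, generate the local von Neumann algebras and solve \eqref{eq:model} (Theorem~\ref{thm:field}). For nonconstant $V$ the commutator of $\Phi$ with itself is not a multiple of the identity. This distinguishes the theory from generalized free fields, and also from models like that of \cite{RS}, where the variable which obeys the nonlinear equation commutes with itself at all times. On Minkowski space the fluctuations of $\Phi$ grow at most polynomially, and there is a representation with a unitary action of the Poincar\'e group (Theorem~\ref{thm:mink}). We know of no earlier nonperturbative model of the axioms of \cite{BFV} in four dimensions with a self-interacting field of this kind. The C*-algebras of Buchholz and Fredenhagen \cite{BuF} exist for ordinary scalar Lagrangians in every dimension, but the existence of suitable states is left open there.

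The proof has two steps. It is a classical observation that the light cone singularities of the free commutators cancel in the sum $\sum_i\Phi_i$ \cite{PV,PU}. In the vacuum with positive scalar product, the singularities of the symmetrized two-point functions add up instead. We first show that for $N\ge d$ there are other states in which these cancel as well. In such states the free field $\varphi(x)$ exists at a point, and $V(\varphi(x))$ is a bounded operator. The Dyson series then converges, as it does for the regularized interactions of \cite{Pinamonti}, but here the field need not be smeared and locality is exact. In the second step we remove the spacetime cutoff by means of the causal factorization of local S-matrices. This is a form of the algebraic adiabatic limit \cite{GJ,BF}. For the time slice axiom we adapt two arguments of Chilian and Fredenhagen \cite{CF}: an interaction of finite duration acts by a locally inner automorphism, and the free field can be recovered from the interacting one by compensating the interaction.

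The result has definite limits. It does not contradict the computations of \cite{CJM,GV}, since our states differ from the vacuum at arbitrarily high momenta. They are not Hadamard states for the fields $\Phi_i$, and we construct neither a stress tensor nor a scattering theory. We make no claim about fields with positive energy or about unbounded potentials. The condition $N\ge d$ excludes the fourth order equation in four dimensions, and we show in the Appendix that it is necessary for the first step.

Notations and conventions: A spacetime $M$ is a time oriented, globally hyperbolic manifold of fixed dimension $d\ge2$ and signature $(+,-,\dots,-)$, not necessarily connected. Its volume element is $dx$. We write $J_\pm$ for the causal future and past, and $J=J_+\cup J_-$. A \emph{region} is a causally convex open subset, and an \emph{embedding} is a time orientation preserving isometry onto a region. A \emph{time function} is a smooth function $t$ with timelike gradient which increases from $-\infty$ to $\infty$ along every future directed inextendible causal curve. Its level sets are denoted by $\Sigma_s$. Cauchy surfaces are smooth and spacelike, hence acausal. We use three theorems of Bernal and S\'anchez \cite{BS1,BS2}: time functions exist, every Cauchy surface is a level set of one, and every compact, acausal, spacelike hypersurface with boundary is contained in a Cauchy surface. Test functions in $\D(M)$ are real, and integrals of operators are taken in the strong sense.

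\section{Pointlike fields for the linear equation}\label{sect:free}
We begin with the case $V=0$. The aim is an algebra which contains bounded functions of the field at a point, together with their integrals, and which does not depend on the choice of a state.

The compositions of the Green operators of the $Q_i$ are retarded and advanced Green operators $E_\ret$, $E_\adv$ for $P$ \cite{Baer}. We put $E=E_\adv-E_\ret$. For compact $K\subset M$ let $\Sol(K)$ be the space of smooth real solutions of $Pu=0$ with support in $J(K)$. Every such solution can be written as
\begin{equation}\label{eq:slab}
u=Ef\ ,\qquad f=P(\chi(t)u)\in\D(M)\ ,
\end{equation}
where $\chi$ is smooth, equal to $1$ on $(-\infty,-\varepsilon]$ and to $0$ on $[\varepsilon,\infty)$. The support of $f$ lies in $J(K)\cap\{|t|\le\varepsilon\}$. If $K\subset\Sigma_0$, this compact set shrinks to $K$ as $\varepsilon\to0$.

For $0\le j\le N-1$ we set
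\[
u_j=Q_1\cdots Q_ju\ ,\qquad u^j=Q_{j+2}\cdots Q_Nu\ ,\qquad k_j=\tfrac N2-j\ .
\]
The equation $Pu=0$ is the triangular system $Q_{j+1}u_j=u_{j+1}$ with $u_N=0$. Hence the \emph{Cauchy data} $(u_j,\nabla_nu_j)_j$ on a Cauchy surface $\Sigma$ with future unit normal $n$ can be prescribed freely in $\D(\Sigma)^{2N}$, and data supported in a compact set $C$ give a unique solution in $\Sol(C)$. We define
\begin{align}
\sigma(u,v)&=\sum_j\int_\Sigma\big(u_j\nabla_nv^j-v^j\nabla_nu_j\big)\ ,\label{eq:sigma}\\
\|u\|_\Sigma^2&=\sum_j\Big(\|u_j\|^2_{H^{k_j}(\Sigma)}+\|\nabla_nu_j\|^2_{H^{k_j-1}(\Sigma)}\Big)\ .\label{eq:norm}
\end{align}
For data in a fixed compact set the Sobolev norms are well defined up to equivalence. Applying Green's formula to the identity $vPw-wPv=\sum_j(v^jQ_{j+1}w_j-w_jQ_{j+1}v^j)$, we see that $\sigma$ is independent of $\Sigma$ and that
\begin{equation}\label{eq:pairing}
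\sigma(Ef,v)=\int fv\,dx\ .
\end{equation}
In particular $\sigma$ is antisymmetric.

The function $v^j$ equals $v_{N-1-j}$ plus a constant linear combination of the $v_i$ with $i<N-1-j$, and $k_{N-1-j}=1-k_j$. Therefore the pairs $(v^j,\nabla_nv^j)$, measured in $H^{1-k_j}\oplus H^{-k_j}$, are an equivalent set of data with an equivalent norm. So \eqref{eq:sigma} pairs each Sobolev space in \eqref{eq:norm} with its dual. This is the reason for the choice of the $k_j$.

\begin{prop}\label{prop:est}
The norms $\|\cdot\|_\Sigma$ for different Cauchy surfaces are equivalent on $\Sol(K)$. If $N\ge d$, there is a $\gamma>0$ such that they dominate the H\"older norm of order $\gamma$ of $u\in\Sol(K)$ on every compact subset of $M$.
\end{prop}

\begin{proof}
We use the energy estimate for wave operators \cite[Sections 2 and 3]{BW}. Given a time function, a compact interval $I$ and $k\in\RR$, there is a constant $c$ such that
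\begin{equation}\label{eq:energy}
\begin{split}
\|w\|^2_{H^k(\Sigma_s)}+\|\nabla_nw\|^2_{H^{k-1}(\Sigma_s)}
\le c\Big(&\|w\|^2_{H^k(\Sigma_{s'})}+\|\nabla_nw\|^2_{H^{k-1}(\Sigma_{s'})}\\
&+\int_I\|Q_iw\|^2_{H^{k-1}(\Sigma_r)}\,dr\Big)
\end{split}
\end{equation}
for all $s,s'\in I$ and all smooth $w$ with support in $J(K)$. We apply this to $w=u_j$, $k=k_j$, $i=j+1$, successively for $j=N-1,\dots,0$. Since $k_j-1=k_{j+1}$, the norms $\|\cdot\|_{\Sigma_s}$ with $s\in I$ are uniformly equivalent on $\Sol(K)$.

Let $t'$ be a second time function, and let $T$ exceed the maximum of $t'$ on $J(K)\cap\{t=0\}$. Choose a smooth nondecreasing function $b$ with $b(s)=0$ for $s\le T$ and $b(s)=s-T-1$ for $s\ge T+2$. Then $t+b(t')$ is a time function. Near $J(K)$, its zero level agrees with that of $t$, and its sufficiently late levels agree with levels of $t+t'$. Hence $t$ and $t+t'$ define equivalent norms, and by symmetry so do $t$ and $t'$.

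Finally, $\|u\|_\Sigma$ dominates the norm of $u$ in $C(I,H^{N/2})\cap C^1(I,H^{N/2-1})$. By interpolation it dominates the norm in $C^\theta(I,H^{N/2-\theta})$ for $0<\theta<1$. If $N\ge d$ and $\theta<\frac12$, then $\frac N2-\theta>\frac{d-1}2$, and the Sobolev embedding theorem gives the second assertion.
\end{proof}

From now on $N\ge d$. By Proposition~\ref{prop:est} the solution map extends to all compactly supported data of finite norm \eqref{eq:norm}. Its image $\PP(M)$ consists of continuous functions and does not depend on $\Sigma$. The form $\sigma$ and the relation \eqref{eq:pairing} extend by continuity. It follows that $u\in\PP(M)$ determines its data and that $\sigma$ is nondegenerate. For compact $K$ we put
\[
\PP(K)=\{u\in\PP(M)\mid \supp u\subset J(K)\}\ .
\]
Data supported in $C$ give an element of $\PP(C)$, by approximation. Conversely, the data of $u\in\PP(K)$ are supported in $J(K)\cap\Sigma$. Indeed, by \eqref{eq:slab} any smooth data with compact support in $\Sigma\setminus J(K)$ belong to a solution $Ef$ with $\supp f\cap J(K)=\emptyset$, and then $\sigma(Ef,u)=0$. Thus $\PP(K)$ is a closed subspace of a separable Hilbert space of data, and we give it the induced topology.

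We call a real linear map $\kappa$ from $\PP(M)$ into a separable complex Hilbert space \emph{admissible} if it is continuous on every $\PP(K)$ and $2\im\langle\kappa u,\kappa v\rangle=\sigma(u,v)$.

\begin{prop}\label{prop:phase}
Let $K$ be a compact subset of a region $O\subset M$.
\begin{enumerate}
\item Every continuous linear functional on $\PP(K)$ has the form $\sigma(\cdot,v)$ with $v\in\PP(M)$.
\item There is a compact set $L$ with $K\subset L\subset O$ such that $\PP(K)$ lies in the closure of $\{Ef\mid\supp f\subset L\}$ in $\PP(L)$. If $K'$ is compact and disjoint from $J(K)$, then $\sigma(\PP(K),\PP(K'))=0$.
\item Restriction to $O$ is a topological isomorphism from $\PP(K)$ onto the corresponding space $\PP_O(K)$ of the spacetime $O$, and it preserves $\sigma$.
\item For each $x\in M$ there is a unique $e_x\in\PP(\{x\})$ with $\sigma(e_x,u)=u(x)$ for all $u\in\PP(M)$. The map $K\ni x\mapsto e_x\in\PP(K)$ is continuous, and $\int f(x)e_x\,dx=Ef$.
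\item Admissible maps exist.
\end{enumerate}
\end{prop}

\begin{proof}
(i) follows from the Hahn--Banach theorem and the duality noted before Proposition~\ref{prop:est}.

(ii) Let $\Sigma_O$ be a Cauchy surface of $O$, and let $H\subset\Sigma_O$ be a compact neighbourhood of $C=J(K)\cap\Sigma_O$ with smooth boundary. Since $O$ is causally convex, $H$ is acausal in $M$, so it lies in a Cauchy surface $\Sigma$ of $M$. Every inextendible causal curve through $K$ meets $C$, whence $J(K)\cap\Sigma=C$. We approximate the data of $u\in\PP(K)$ by smooth data in a fixed compact subset of the interior of $H$, and apply \eqref{eq:slab} with small $\varepsilon$. This gives the first claim. The second follows from it and \eqref{eq:pairing} if we take the region $O=M\setminus J(K')$.

(iii) The smooth approximants just used restrict to solutions on $O$ with the same data on $\Sigma_O$ as on $\Sigma$. Hence restriction maps $\PP(K)$ isometrically into $\PP_O(K)$ and preserves $\sigma$. It sends $Ef$ to $E_Of$ for $f\in\D(O)$. Now let $w\in\PP_O(K)$. By (ii) we have $w=\lim E_Of_l$ with all $\supp f_l$ in a compact set $L\subset O$. The $Ef_l$ then converge to some $u\in\PP(L)$ which restricts to $w$. Since restriction is injective on $\PP(L)$ for every compact $L\subset O$, the limit $u$ is independent of these choices. For $p\in M\setminus J(K)$ we may choose $L$ in the region $O\setminus J(p)$, and then $u(p)=0$. So $u\in\PP(K)$.

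(iv) Let $\chi\in\D(\Sigma)$ equal $1$ near $J(K)\cap\Sigma$. For $x\in K$ the value $u(x)$ does not change when the data of $u$ are multiplied by $\chi$. On data supported in $\supp\chi$, evaluation at $x$ is a bounded functional which depends on $x$ continuously in norm, by Proposition~\ref{prop:est}. Duality therefore gives a unique $e_x\in\PP(M)$, depending continuously on $x$. If $\supp f\cap J(x)=\emptyset$, then $\int fe_x=\sigma(Ef,e_x)=-(Ef)(x)=0$, so $e_x\in\PP(\{x\})$. The last formula follows from \eqref{eq:pairing}.

(v) Choose a locally finite family $\chi_\alpha\in\D(\Sigma)$ with $\sum_\alpha\chi_\alpha^2=1$, and let $u_{(\alpha)}$ be the solution whose data are those of $u$ multiplied by $\chi_\alpha$. By \eqref{eq:sigma} we have $\sigma(u,v)=\sum_\alpha\sigma(u_{(\alpha)},v_{(\alpha)})$. If $(\cdot,\cdot)_\alpha$ is a sufficiently large multiple of the scalar product on $\PP(\supp\chi_\alpha)$, then $\mu(u,v)=\sum_\alpha(u_{(\alpha)},v_{(\alpha)})_\alpha$ satisfies
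\begin{equation}\label{eq:dom}
\sigma(u,v)^2\le4\mu(u,u)\mu(v,v)\ .
\end{equation}
As in the usual construction of quasifree states \cite{KW}, $\mu+\frac i2\sigma$ extends to a positive semidefinite hermitian form on the complexification of $\PP(M)$. The canonical map into the associated Hilbert space is admissible.
\end{proof}

By (iv), the integral kernel of $E$ is the continuous function $E(x,y)=\sigma(e_x,e_y)$. Moreover,
\begin{equation}\label{eq:duhamel}
\begin{split}
(E_\ret f)(x)&=-\int_{J_-(x)}E(x,y)f(y)\,dy\ ,\\
(E_\adv f)(x)&=\int_{J_+(x)}E(x,y)f(y)\,dy\ .
\end{split}
\end{equation}
This is clear if $f$ vanishes near the level set of $t$ through $x$. It extends to all $f\in\D(M)$ because, by \eqref{eq:energy}, both sides are continuous in $f$ for the norm of $L^2(I,H^k)$ with large $k$.

For admissible $\kappa$ let $\varphi_\kappa(u)$ be the selfadjoint closure of $a(\kappa u)+a^*(\kappa u)$ on the bosonic Fock space over the target of $\kappa$. The Weyl relations give
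\begin{equation}\label{eq:weyl}
e^{i\varphi_\kappa(v)}\varphi_\kappa(u)e^{-i\varphi_\kappa(v)}=\varphi_\kappa(u)+\sigma(u,v)\ .
\end{equation}
If $F$ is bounded and continuous, $F(\varphi_\kappa(u))$ is a strongly continuous function of the vector $\kappa u$ \cite[Theorems VIII.20, VIII.21 and X.41]{ReedSimon}. We consider finite sums $A_\kappa$ of operators
\begin{equation}\label{eq:expr}
\int F_1(\varphi_\kappa(w_1))\cdots F_l(\varphi_\kappa(w_l))\,d\nu(w_1,\dots,w_l)\ ,
\end{equation}
with bounded continuous functions $F_i$ and finite complex Borel measures $\nu$ on $\PP(K)^l$. They form a unital $*$-algebra, and sums, products and adjoints are given by formulas which do not involve $\kappa$. The next statement extends Slawny's uniqueness theorem for the Weyl algebra \cite{Slawny} to this larger algebra.

\begin{prop}\label{prop:norm}
The norm $\|A_\kappa\|$ is the same for all admissible $\kappa$.
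\end{prop}

\begin{proof}
Let $c$ be a continuous real linear map from $\PP(K)$ into a separable Hilbert space, with $\im\langle cu,cv\rangle=0$. We claim that $\|A_{\kappa\oplus c}\|=\|A_\kappa\|$.

Expand $cu=\sum_i\ell_i(u)h_i$ in an orthonormal basis of the closed real span of the range of $c$, and let $c_l$ be the sum of the first $l$ terms. By Proposition~\ref{prop:phase}(i) we have $\ell_i=\sigma(\cdot,z_i)$ with $z_i\in\PP(M)$. The Fock space of $\kappa\oplus c$ is a tensor product, and the operators $\xi_i=a(h_i)+a^*(h_i)$ on the second factor commute strongly. In their joint spectral representation define the unitary $X_l=\exp i\varphi_\kappa(\sum_{i\le l}\xi_iz_i)$. By \eqref{eq:weyl},
\[
X_lA_{\kappa\oplus0}X_l^{-1}=A_{\kappa\oplus c_l}\ ,\qquad X_lA_{\kappa\oplus(c-c_l)}X_l^{-1}=A_{\kappa\oplus c}\ .
\]
By dominated convergence, $A_{\kappa\oplus c_l}\to A_{\kappa\oplus c}$ and $A_{\kappa\oplus(c-c_l)}\to A_{\kappa\oplus0}=A_\kappa\otimes1$ strongly. The norm cannot increase in a strong limit. So the first relation gives $\|A_{\kappa\oplus c}\|\le\|A_\kappa\|$, and the second gives the opposite inequality.

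Now let $\kappa$ and $\kappa'$ be admissible, and let $\bar\kappa$ be $\kappa$ regarded as a map into the conjugate Hilbert space. The claim applies to $c=\bar\kappa\oplus\kappa'$ and to $c=\kappa\oplus\bar\kappa$. Hence $\|A_\kappa\|=\|A_{\kappa\oplus\bar\kappa\oplus\kappa'}\|=\|A_{\kappa'}\|$.
\end{proof}

We may therefore drop the index $\kappa$. Let $\B(K)$ be the C*-algebra generated by the operators \eqref{eq:expr}, and let $\B(M)$ be the closure of the union of all $\B(K)$. Every admissible map defines a faithful representation of $\B(M)$. If $J(K)\subset J(K')$, then $\B(K)\subset\B(K')$. If $K'\cap J(K)=\emptyset$, the two algebras commute. By Proposition~\ref{prop:phase}(iii), an admissible map for $M$ restricts to one for any region $O\supset K$. So $\B(K)$ is the same whether it is formed in $O$ or in $M$. The same holds for the free field at a point, $\varphi(x)=\varphi(e_x)$.

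\section{The algebra of observables for the nonlinear equation}\label{sect:algebra}
Let $V:\RR\to\RR$ be bounded and continuous. For a relatively compact Borel set $B\subset M$ the local S-matrix is
\begin{equation}\label{eq:dyson}
S(B)=\sum_{l=0}^\infty\frac{(-i)^l}{l!}\int_{B^l}T\big[V(\varphi(x_1))\cdots V(\varphi(x_l))\big]\,dx_1\cdots dx_l\ .
\end{equation}
Here $T$ places the factor at $x$ to the left of the factor at $y\neq x$ whenever $x\in J_+(y)$. Any two such orderings differ by transpositions of adjacent commuting factors. Hence $S(B)$ depends only on the causal order, and it can be computed by ordering with respect to any time function. It is thus the Dyson series of a bounded, strongly measurable, selfadjoint Hamiltonian. The series converges in norm to a unitary element of $\B(K)$, for any compact $K\supset B$, and
\[
\|S(B)-1\|\le\|V\|_\infty\,\mathrm{vol}(B)\ .
\]
An interaction in a small volume therefore has a small effect on every state, in contrast to the instantaneous decay described in the Introduction. We write $\Ad U(A)=UAU^{-1}$.

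\begin{prop}\label{prop:S}
If $B_1\cap J_-(B_2)=\emptyset$, then
\begin{equation}\label{eq:fact}
S(B_1\cup B_2)=S(B_1)S(B_2)\ .
\end{equation}
For $A\in\B(K)$ we have
\begin{align}
\Ad S(B)(A)&=\Ad S(B\cap J_+(K))(A)&&\text{if }B\cap J_-(K)=\emptyset\ ,\label{eq:future}\\
\Ad S(B)^{-1}(A)&=\Ad S(B\cap J_-(K))^{-1}(A)&&\text{if }B\cap J_+(K)=\emptyset\ .\label{eq:past}
\end{align}
\end{prop}

\begin{proof}
Under the first hypothesis all factors from $B_1$ may be placed to the left of all factors from $B_2$, and \eqref{eq:fact} follows from the binomial formula. In the situation of \eqref{eq:future} it gives $S(B)=S(B\cap J_+(K))S(B_0)$ with $B_0=B\setminus J_+(K)$. The set $B_0$ is disjoint from $J(K)$, so $S(B_0)$ commutes with $A$. The proof of \eqref{eq:past} is analogous.
\end{proof}

Let $\KK(M)$ be the family of compact sets $K$ with $K=J_+(K)\cap J_-(K)$. Every compact subset of a region lies in such a set within the same region. In particular $\KK(M)$ is directed by inclusion. For $K\subset K'$ in $\KK(M)$ we define an injective homomorphism
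\begin{equation}\label{eq:j}
j_{K'K}:\B(K)\to\B(K')\ ,\qquad j_{K'K}=\Ad S\big((K'\cap J_+(K))\setminus K\big)\ .
\end{equation}
To see that these maps are compatible, let $G\supset K'$ be compact, and put
\[
S_G(K)=S(J_-(K)\cap G)\ ,\qquad B=(J_-(K')\setminus J_-(K))\cap G\ .
\]
Then $S_G(K')=S(B)S_G(K)$ by \eqref{eq:fact}. Since $K$ and $K'$ are causally convex, $B\cap J_+(K)$ is the set which appears in \eqref{eq:j}. So $j_{K'K}=\Ad S(B)$ on $\B(K)$ by \eqref{eq:future}, and
\begin{equation}\label{eq:compat}
\Ad S_G(K')^{-1}\circ j_{K'K}=\Ad S_G(K)^{-1}\qquad\text{on }\B(K)\ .
\end{equation}
This implies $j_{K''K'}\circ j_{K'K}=j_{K''K}$.

We define the algebra of observables $\A(M)$ as the C*-inductive limit of this system, and denote the canonical injections by $j_K:\B(K)\to\A(M)$. The interacting field is given by
\begin{equation}\label{eq:Phi}
e^{i\lambda\Phi(x)}=j_{\{x\}}\big(e^{i\lambda\varphi(x)}\big)\ ,\qquad\lambda\in\RR\ .
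\end{equation}
No cutoff, Cauchy surface or state enters these definitions.

\begin{thm}\label{thm:functor}
Let $N\ge d$, and let $V$ be bounded and continuous.
\begin{enumerate}
\item $\A$ is a functor from spacetimes and embeddings to unital C*-algebras and injective unital homomorphisms. An embedding $\iota$ maps $e^{i\lambda\Phi(x)}$ to $e^{i\lambda\Phi(\iota x)}$.
\item The algebras of causally disjoint regions of $M$ commute in $\A(M)$.
\item If a region $O$ contains a Cauchy surface $\Sigma$ of $M$, then $\A(O)=\A(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $O$ is a region of $M$, then $\KK(O)$ consists of the elements of $\KK(M)$ which lie in $O$. The algebras $\B(K)$, the fields $\varphi(x)$ and the causal order are the same in $O$ and in $M$, and hence so are the maps \eqref{eq:j}. The inductive system of $O$ is thus a subsystem of that of $M$.

(ii) If $K_1,K_2\in\KK(M)$ are causally disjoint, then $K=K_1\cup K_2$ belongs to $\KK(M)$. By \eqref{eq:j} the maps $j_{KK_i}$ are the ordinary inclusions, and their ranges commute.

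(iii) Let $D=J_-(\Sigma)$, $K\in\KK(M)$ and $A\in\B(K)$. For compact $G$ put $U_G=S(D\cap G)S_G(K)^{-1}$. By \eqref{eq:fact} the common factor $S(D\cap J_-(K)\cap G)$ cancels, so $U_G=S(B_1)S(B_2)^{-1}$ with
\[
B_1=(D\setminus J_-(K))\cap G\ ,\qquad B_2=(J_-(K)\setminus D)\cap G\ .
\]
The set $L=K\cup(J_-(K)\cap J_+(\Sigma))$ is compact, and $J_-(L)=J_-(K)$. For $G\supset L$ the set $B_2\subset L$ does not depend on $G$, and $\Ad S(B_2)^{-1}(A)\in\B(L)$. Since $B_1\cap J_-(L)=\emptyset$, we obtain from \eqref{eq:future}
\begin{equation}\label{eq:Lambda}
\Ad U_G(A)=\Ad\big(S(B_1\cap J_+(L))\,S(B_2)^{-1}\big)(A)\ .
\end{equation}
This is independent of $G$ once $G$ also contains the compact set $J_+(L)\cap D$. We denote its value by $\Lambda_\Sigma(j_KA)$. By \eqref{eq:compat} this defines an isometric homomorphism $\Lambda_\Sigma:\A(M)\to\B(M)$.

A compact subset $K$ of $\Sigma$ belongs to $\KK(M)$, and for such $K$ both sets in \eqref{eq:Lambda} are empty. Thus $\Lambda_\Sigma\circ j_K$ is the identity on $\B(K)$. Moreover, every compact set $K'$ satisfies $J(K')\subset J(J(K')\cap\Sigma)$, so the algebras $\B(K)$ with $K\subset\Sigma$ have dense union in $\B(M)$. It follows that $\Lambda_\Sigma$ maps already the subalgebra $\A(O)$ onto $\B(M)$. As $\Lambda_\Sigma$ is injective, $\A(O)=\A(M)$.
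\end{proof}

\section{The interacting field}\label{sect:field}
It remains to show that $\A$ describes the dynamics \eqref{eq:model}. We fix an admissible map $\kappa$ and a Cauchy surface $\Sigma=\{t=0\}$. Composing $\Lambda_\Sigma$ with the representation defined by $\kappa$, we obtain a faithful representation $\pi$ of $\A(M)$ on a separable Fock space $\mathcal F$. Let $\Omega$ be the vector with particle number zero, and let $\Phi(x)$ denote the selfadjoint generator of \eqref{eq:Phi} in this representation. For $K=\{x\}$, formula \eqref{eq:Lambda} reads
\begin{equation}\label{eq:picture}
\Phi(x)=S(B_x)^{\mp1}\varphi(x)S(B_x)^{\pm1}\ ,\qquad B_x=J_\mp(x)\cap J_\pm(\Sigma)\ .
\end{equation}
Here and below the upper signs apply for $t(x)\ge0$ and the lower ones for $t(x)\le0$.

\begin{thm}\label{thm:field}
\leavevmode
\begin{enumerate}
\item The unitaries $e^{i\lambda\Phi(x)}$ depend strongly continuously on $(\lambda,x)$. For every region $O$, those with $x\in O$ generate the von Neumann algebra $\pi(\A(O))''$.
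\item Let $V$ have a bounded continuous derivative. Then $\Phi(x)$ and $\varphi(x)$ have the same domain, and
\begin{equation}\label{eq:YF}
\Phi(x)=\varphi(x)\pm\int_{B_x}E(x,y)V'(\Phi(y))\,dy\ .
\end{equation}
For $f\in\D(M)$ the field equation
\begin{equation}\label{eq:feq}
\int\big((Pf)(x)\,\Phi(x)+f(x)\,V'(\Phi(x))\big)\eta\,dx=0
\end{equation}
holds on every vector $\eta$ for which $x\mapsto\Phi(x)\eta$ is defined and continuous on $\supp f$. This includes all vectors with finite particle number.
\item Let $V$ be as in (ii) and not constant. Then there is no nonempty open set $O$ such that the group commutators of $e^{i\lambda\Phi(x)}$ and $e^{i\lambda'\Phi(y)}$ are scalars for all $x,y\in O$ and $\lambda,\lambda'\in\RR$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $x$ vary in a compact set. By \eqref{eq:future} and \eqref{eq:past}, we may replace $B_x$ in \eqref{eq:picture} by the part of a fixed large compact set which lies strictly between $\Sigma$ and $\Sigma_{t(x)}$. The S-matrix of that set is norm continuous in $x$. This proves the continuity.

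Let $K_0\in\KK(O)$. Choose $K\in\KK(O)$ containing the set $L$ which Proposition~\ref{prop:phase}(ii) associates with $K_0$, and let $\mathcal M$ be the von Neumann algebra generated by the $\varphi(x)$ with $x\in K$. The $u\in\PP(K)$ for which $\varphi(u)$ is affiliated with $\mathcal M$ form a closed subspace. It contains $e_x$ for $x\in K$, hence $Ef$ for $\supp f\subset K$, and hence $\PP(K_0)$. Since $\mathcal M$ also contains $S(B)$ for $B\subset K$, we have $j_{KK_0}(\B(K_0))\subset\mathcal M$.

The map $\pi\circ j_K$ is implemented by a unitary $U_G$. By \eqref{eq:j} and \eqref{eq:future}, the operators $\psi(x)=U_G^{-1}\Phi(x)U_G$ with $x\in K$ are given by
\[
\psi(x)=Z(t(x))\,\varphi(x)\,Z(t(x))^{-1}\ ,\qquad Z(s)=S(K\cap\{t>s\})\ .
\]
It suffices to show that the von Neumann algebra $\mathcal N$ which they generate contains $\mathcal M$. The Dyson series satisfies
\begin{align*}
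Z(s)&=1-i\int_{K\cap\{t>s\}}Z(t(y))\,V(\varphi(y))\,dy\\
&=1-i\int_{K\cap\{t>s\}}V(\psi(y))\,Z(t(y))\,dy\ .
\end{align*}
Iteration of the second line expresses $Z(s)$ as a norm convergent series in the $V(\psi(y))$. So $Z(s)\in\mathcal N$, and $\varphi(x)=Z(t(x))^{-1}\psi(x)Z(t(x))$ is affiliated with $\mathcal N$.

(ii) Let $t(x)\ge0$. By \eqref{eq:weyl}, $S_\lambda=\Ad e^{i\lambda\varphi(x)}(S(B_x))$ is the Dyson series with $V(\varphi(y))$ replaced by $V(\varphi(y)-\lambda E(x,y))$. Duhamel's formula and dominated convergence show that it is strongly differentiable at $\lambda=0$, with
\[
S_0^{-1}\frac{dS_\lambda}{d\lambda}\Big|_{\lambda=0}=i\int_{B_x}E(x,y)\,\Ad S\big(B_x\cap\{t<t(y)\}\big)^{-1}\big(V'(\varphi(y))\big)\,dy\ .
\]
By \eqref{eq:past} and \eqref{eq:picture}, the integrand equals $E(x,y)V'(\Phi(y))$. We now differentiate $e^{i\lambda\Phi(x)}=S_0^{-1}S_\lambda e^{i\lambda\varphi(x)}$ on the domain of $\varphi(x)$. This shows that $\Phi(x)$ extends the right hand side of \eqref{eq:YF}. The latter is selfadjoint, being a bounded perturbation of $\varphi(x)$, so the two operators are equal. For $t(x)\le0$ one differentiates $e^{i\lambda\Phi(x)}=S_0S_\lambda^{-1}e^{i\lambda\varphi(x)}$ and uses \eqref{eq:future} in the same way.

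The integral in \eqref{eq:YF} is norm continuous in $x$. Hence $\Phi(x)\eta$ is continuous in $x$ if and only if $\varphi(x)\eta$ is. For such $\eta$ the vector $\int(Pf)(x)\varphi(x)\eta\,dx$ is orthogonal to all vectors with finite particle number, because $\int(Pf)(x)e_x\,dx=EPf=0$. It therefore vanishes. In the contribution of the second term of \eqref{eq:YF} we integrate over $x$ first. For $\pm t(y)>0$, the antisymmetry of $E$ and \eqref{eq:duhamel} give
\[
\pm\int_{J_\pm(y)}(Pf)(x)E(x,y)\,dx=-f(y)\ ,
\]
and \eqref{eq:feq} follows.

(iii) Suppose that $O$ is such a set. After shrinking it we may assume that it is a region. Fix $x\in O$. The commutator is a continuous bicharacter in $(\lambda,\lambda')$, so
\[
e^{i\lambda\Phi(x)}\Phi(y)e^{-i\lambda\Phi(x)}=\Phi(y)+\lambda c(y)\ ,\qquad y\in O\ ,
\]
with a real function $c$, which is continuous by (i). Let $f\in\D(O)$, and let $\eta$ have finite particle number. Then \eqref{eq:feq} applies to both $\eta$ and $e^{-i\lambda\Phi(x)}\eta$. Comparing the two equations, we get
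\[
\lambda\Big(\int c\,Pf\,dy\Big)\eta+\int f(y)\big(V'(\Phi(y)+\lambda c(y))-V'(\Phi(y))\big)\eta\,dy=0\ .
\]
The second term is bounded in $\lambda$, so both terms vanish. The operator $\Phi(y)$ is unitarily equivalent to $\varphi(y)$, whose spectrum is $\RR$ by \eqref{eq:weyl}. Hence $V'(s+\lambda c(y))=V'(s)$ for all $s$ and $\lambda$. A bounded nonconstant function is not affine, so $c=0$. As $x$ was arbitrary, (i) shows that $\pi(\A(O))$ is commutative. This is impossible, since $\pi$ is faithful and $\sigma$ is nondegenerate on $\PP(O)$.
\end{proof}

Equation \eqref{eq:YF} is the Yang--Feldman equation with canonical Cauchy data on $\Sigma$. It also yields the classical limit if $V'$ is in addition Lipschitz continuous, with constant $\ell$. Planck's constant is restored by constructing $\Phi$ for the potential $\hbar^{-1}V(\sqrt\hbar\,s)$ and setting $\Phi_\hbar=\sqrt\hbar\,\Phi$. Given $w\in\PP(M)$, let $u$ be the continuous solution of the classical equation \eqref{eq:YF} with $w$ in place of $\varphi$, and let $\Omega_\hbar=e^{-i\varphi(w)/\sqrt\hbar}\,\Omega$. By \eqref{eq:weyl} and the spectral theorem, $r(x)=\|(\Phi_\hbar(x)-u(x))\Omega_\hbar\|$ satisfies
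\[
r(x)\le\sqrt\hbar\,\|\kappa e_x\|+\ell\int_{B_x}|E(x,y)|\,r(y)\,dy\ .
\]
Gronwall's inequality gives $r=O(\sqrt\hbar)$, uniformly on compact sets.

We finally turn to Minkowski space, where the question was originally posed. By Theorem~\ref{thm:functor}, the proper orthochronous Poincar\'e group $\mathcal G$ acts on $\A(M)$ by automorphisms.

\begin{thm}\label{thm:mink}
Let $M$ be Minkowski space, let $N\ge d$ and $m_i^2\ge0$, and let $V$ and $V'$ be bounded and continuous.
\begin{enumerate}
\item For $\Sigma=\{x^0=0\}$ and a suitable $\kappa$ there are constants $c,p$ such that $\|\Phi(x)\Omega\|\le c(1+|x^0|)^p$ for all $x\in M$.
\item There is a separable Hilbert space with a strongly continuous unitary representation $U$ of $\mathcal G$ and selfadjoint operators $\tilde\Phi(x)$ such that $U(g)\tilde\Phi(x)U(g)^{-1}=\tilde\Phi(gx)$. These operators commute strongly at spacelike separation and satisfy \eqref{eq:feq} on a dense $U$-invariant subspace. If $V$ is not constant, the conclusion of Theorem~\ref{thm:field}(iii) holds for $\tilde\Phi$.
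\end{enumerate}
\end{thm}

\begin{proof}
(i) We use the translation invariant Sobolev norms of $\RR^{d-1}$ in \eqref{eq:norm}. Then $\sigma$ identifies the Hilbert space of all data with its dual, and a constant multiple $\mu$ of the scalar product satisfies \eqref{eq:dom}. Let $\kappa$ be the corresponding admissible map. After a spatial Fourier transformation the $u_j$ are driven harmonic oscillators, and $a_j=(1+|\mathbf p|)|\hat u_j|+|\partial_t\hat u_j|$ obeys
\[
a_j(t,\mathbf p)\le c(1+|t|)\Big(a_j(0,\mathbf p)+\Big|\int_0^t|\hat u_{j+1}(s,\mathbf p)|\,ds\Big|\Big)\ .
\]
Iteration and the Sobolev inequality give $|u(x)|\le c(1+|x^0|)^{2N}\|u\|_\Sigma$. By duality, $\|\varphi(x)\Omega\|=\|\kappa e_x\|\le c(1+|x^0|)^{2N}$. The claim now follows from \eqref{eq:YF}, since $|E(x,y)|\le2\|\kappa e_x\|\,\|\kappa e_y\|$ and $\mathrm{vol}(B_x)\le c|x^0|^d$.

(ii) On $L^2(\mathcal G,\mathcal F)$, formed with the Haar measure, put
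\[
(U(g)\Psi)(h)=\Psi(g^{-1}h)\ ,\qquad\big(e^{i\lambda\tilde\Phi(x)}\Psi\big)(h)=e^{i\lambda\Phi(h^{-1}x)}\Psi(h)\ .
\]
By Theorem~\ref{thm:field}(i) the second formula defines a strongly continuous unitary group. Covariance is immediate, and local commutativity holds for each $h$. Since $P$ is Poincar\'e invariant, \eqref{eq:feq} holds on the span of the functions $h\mapsto a(h)\eta$, where $a$ is continuous with compact support and $\eta$ has finite particle number. If a group commutator of $\tilde\Phi$ is a scalar, then by continuity in $h$ so is the corresponding commutator of $\Phi$.
\end{proof}

The representation in (ii) has no invariant vector. The state in (i) is not Poincar\'e invariant either, but it need differ from the free vacuum only in the ultraviolet. Indeed, \eqref{eq:dom} can be imposed separately for each spatial momentum. For distinct positive masses we may therefore replace $\mu$ by the covariance of the free vacuum of \eqref{eq:lagr} on any bounded range $|\mathbf p|\le\Lambda$. A momentum scale and a preferred frame thus appear, as they do in \cite{CJM}. Here they belong to the initial state, and the dynamics remains exactly local and Lorentz invariant.

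\section{Appendix}
For an admissible map $\kappa$, the vectors $k(x)=\kappa e_x$ depend continuously on $x$ and satisfy $2\im\langle k(x),k(y)\rangle=E(x,y)$. The following proposition shows that this requires $N\ge d$. For smaller $N$, no state of the linear theory has a continuous two-point function, even locally.

\begin{prop}
Let $N<d$, and let $O$ be a nonempty open subset of Minkowski space. There is no continuous map $k$ from $O$ into a Hilbert space such that $2\im\langle k(x),k(y)\rangle$ is the distribution kernel of $E$ on $O\times O$.
\end{prop}

\begin{proof}
Suppose that $k$ exists. We may assume $0\in O$. Let $a(t)$ and $b(\mathbf x)$ be complex test functions with small supports around the origin, where $b\ne0$ is radial. For $\mathbf q\in\mathbb Z^{d-1}$ put
\[
f_{\mathbf q}(t,\mathbf x)=a(t)b(\mathbf x)e^{i|\mathbf q|t+i\mathbf q\cdot\mathbf x}\ .
\]
With $k(f)=\int fk\,dx$ we have $i\int\bar fEf\,dx=\|k(f)\|^2-\|k(\bar f)\|^2$. By the Cauchy--Schwarz inequality in $t$ and Parseval's identity in $\mathbf x$, both $\|k(f_{\mathbf q})\|^2$ and $\|k(\bar f_{\mathbf q})\|^2$ are summable over $\mathbf q$. Hence
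\begin{equation}\label{eq:sum}
\sum_{\mathbf q}\Big|\int\bar f_{\mathbf q}Ef_{\mathbf q}\,dx\Big|<\infty\ .
\end{equation}

The spatial Fourier transform $\hat E(\tau,\mathbf p)$ of the kernel is odd in the time difference $\tau$. For $\tau>0$, the function $-\hat E$ is the convolution of the $N$ functions $\theta(\tau)\sin(\omega_i\tau)/\omega_i$, where $\omega_i^2=\mathbf p^2+m_i^2$. For bounded $\tau$, replacing $\omega_i$ by $|\mathbf p|$ changes each factor by $O(|\mathbf p|^{-2})$. A convolution which contains both $e^{i|\mathbf p|\tau}$ and $e^{-i|\mathbf p|\tau}$ gains a factor $|\mathbf p|^{-1}$. So, uniformly for bounded $\tau$,
\[
\hat E(\tau,\mathbf p)=-\frac{\tau^{N-1}}{(N-1)!}\left(\frac{e^{i|\mathbf p|\tau}}{(2i|\mathbf p|)^N}+\frac{e^{-i|\mathbf p|\tau}}{(-2i|\mathbf p|)^N}\right)+O(|\mathbf p|^{-N-1})\ .
\]
We insert this into $\int\bar f_{\mathbf q}Ef_{\mathbf q}\,dx$ and substitute $\mathbf p=\mathbf q+\mathbf r$. As $|\mathbf q|\to\infty$, the second exponential does not contribute to leading order, by the Riemann--Lebesgue lemma. Since $\hat b$ is radial and rapidly decreasing, dominated convergence gives
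\[
|\mathbf q|^N\int\bar f_{\mathbf q}Ef_{\mathbf q}\,dx\ \longrightarrow\ c\iint\overline{a(t)}\,a(t')\,(t-t')^{N-1}\beta(t-t')\,dt\,dt'\ ,
\]
where $c\ne0$ and $\beta(\tau)=\int|\hat b(\mathbf r)|^2e^{ir_1\tau}d\mathbf r$. Because $\beta(0)>0$, the kernel on the right does not vanish identically near the origin. By polarization we can choose $a$ so that the limit is nonzero. But $|\mathbf q|^{-N}$ is not summable over $\mathbb Z^{d-1}\setminus\{0\}$ for $N\le d-1$, and this contradicts \eqref{eq:sum}.
\end{proof}

\end{document}
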